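\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{nntheo}{Theorem}
\newtheorem*{nnprop}{Proposition}

\title{Contracting the height functions of a sphere\\ with a bounded number of critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The concurrent normals conjecture predicts that every convex body in $\RR^n$ has a point lying on $2n$ normals. Its topological form asks whether $2n$ critical points are needed to contract the family of height functions of the sphere $\Sp^{n-1}$.

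We answer this question negatively: a number of critical points independent of $n$ is enough, even when they are counted with multiplicity. The proof uses extensions without critical points of functions from the circle to the disk.
\end{abstract}

\section{Introduction}

Each unit vector $q$ of $\RR^n$ defines a height function $h_q(z)=\ip{q}{z}$ on $\Sp^{n-1}$, which has two critical points. These functions form a sphere in $C^\infty(\Sp^{n-1})$. How many critical points must we allow in order to contract this sphere to a point?

Let $\FF^n_k$ be the space of smooth functions on $\Sp^{n-1}$ with at most $k$ critical points, counted with their Milnor numbers. With this count, a degenerate critical point cannot conceal many non-degenerate ones. We denote by $k(n)$ the least $k$ for which the map $q\mapsto h_q$ is null-homotopic in $\FF^n_k$.

The question comes from convex geometry. The concurrent normals conjecture \cite[Problem A3]{CFG} states that every convex body in $\RR^n$ has an interior point lying on the normals through $2n$ boundary points. If the body has a smooth support function $h$, the normals through a point $q$ correspond to the critical points of $h_q-h$. For $|q|$ large this function is, after rescaling, close to a height function, so the family $(h_q-h)_q$ provides a contraction. Hence some point of $\RR^n$ lies on at least $k(n)$ normals, counted with multiplicity. Taking for $h$ a quadratic form with distinct eigenvalues gives $k(n)\leq 2n$. We call the equality $k(n)=2n$ the \emph{topological form} of the conjecture.

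The conjecture is known for $n\leq 3$ by the work of Heil \cite{Heil}, who finds six concurrent normals for all $n\geq3$. Pardon \cite{Pardon} proves it for $n=4$ and $C^{1,1}$ boundary, by building a retraction of the body onto its boundary from a hypothetical counterexample. He relates this method to the homotopy type of spaces of functions on the sphere, and proposes conjectures in that direction; the above point of view is due to him. Grebennikov and Panina \cite{GP} study the bifurcations which occur along a single normal. For generic simple polytopes, the lower bound $2n+4$ is known when $n\geq 3$; see \cite{NP} and the references there.

We show that the topological form fails, and that $k(n)$ does not even tend to infinity.

\begin{nntheo}[Theorem \ref{main}, Section \ref{contraction}]
There is a constant $C$ such that, for every $n\geq3$, the map $q\mapsto h_q$ is null-homotopic in $\FF^n_C$.
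\end{nntheo}

Thus an argument which only uses the continuity of the family $(h_q-h)_q$ and its behavior at infinity cannot give a number of concurrent normals tending to infinity with $n$. Our contraction is not affine in its parameter. It does not come from a convex body, and we make no claim about the conjecture for convex bodies itself. We have not tried to estimate $C$.

The theorem rests on a statement in dimension two. Call a function on a disk \emph{non-critical} if its differential vanishes nowhere, boundary included. The problem of finding non-critical extensions from the boundary goes back to Blank and Laudenbach \cite{BL}; see also Barannikov \cite{Bar}. A contraction of the height functions of the circle never has a continuous family of non-critical extensions which are linear at the start, because the gradient at the center would retract a disk onto its boundary. However, three ordered families of extensions can share this task.

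\begin{nnprop}[see Proposition \ref{three}, Section \ref{disk}]
There are continuous families of functions $g^-_\tau\leq g^0_\tau\leq g^+_\tau$ on $\DD^2$, with $\tau\in\DD^2$, such that:
\begin{itemize}
\item for each $\tau$, the three functions agree on the circle, and at least one of them is non-critical;
\item for $|\tau|=1$, they all equal the linear function $\ip{\tau}{\cdot}$.
\end{itemize}
\end{nnprop}

To pass to $\Sp^{n-1}\subset\RR^2\times\RR^{n-2}$, we assign one of these extensions to each of the last $n-2$ coordinates. A coordinate whose extension is non-critical creates no critical point. As the parameter moves, the coordinates have to change their extensions, and we let them do so at most three at a time.

The article is organized as follows.

\textbf{Section 2} fixes the notation and provides a perturbation which bounds multiplicities in bounded dimension.

\textbf{Section 3} constructs the three families on the disk.

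\textbf{Section 4} constructs the contraction and proves Theorem \ref{main}.

\textbf{Section 5} shows that every contraction meets degenerate critical points at all positions of the Hessian spectrum, and gives an application to sphere bundles.

\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
\item $\DD^j$ is the closed unit ball of $\RR^j$, and $\Sp^{j-1}$ is its boundary.
\item Spaces of smooth functions carry the $C^\infty$ topology.
\item $\nabla$ is the Euclidean gradient. A point $z\in\Sp^{j-1}$ is critical for the restriction of a function $F$ to the sphere when $\nabla F(z)=2\lambda z$ for some $\lambda\in\RR$. We call $\lambda$ the \emph{multiplier} of $z$.
\item For $x\in\RR^2$, we set $\psi(x)=1-|x|^2$.
\item For $t\in\RR$, we set $[t]=\min(1,\max(0,t))$.
\item For a symmetric matrix $S$, we set $S_\pm=(\sqrt{S^2}\pm S)/2$. These matrices depend continuously on $S$. They are positive semi-definite and their images are orthogonal.
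\end{itemize}

\subsection{Multiplicity}

Let $\mathcal E$ be the ring of germs of smooth functions at a point $z$ of a manifold, and let $\mm$ be its maximal ideal. For $f\in\mathcal E$, let $J_f$ be the ideal generated by the partial derivatives of $f$.

\begin{definition}
The \emph{Milnor number} of $f$ at $z$ is $\mu(f,z)=\dim\mathcal E/J_f$. For a function $f$ on a sphere, we set $\mu(f)=\sum_z\mu(f,z)$. Thus
\[\FF^n_k=\{f\in C^\infty(\Sp^{n-1}) : \mu(f)\leq k\}.\]
\end{definition}

The Milnor number is $0$ at a regular point and $1$ at a non-degenerate critical point.

Fix a dimension $r$. Let $T^r_k$ be the set of $k$-jets at $0\in\RR^r$ of germs $f$ such that
\[\dim\mathcal E/(J_f+\mm^k)\geq k.\]
It is defined by a rank condition, so it is an algebraic subset of the space of $k$-jets. It is invariant under changes of coordinates. The following fact is due to Tougeron \cite{Tou}; we recall the argument.

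\begin{lemma}\label{tougeron}
A germ whose $k$-jet is not in $T^r_k$ has Milnor number less than $k$. The codimension of $T^r_k$ tends to infinity with $k$.
\end{lemma}

\begin{proof}
If the jet is not in $T^r_k$, then $J_f+\mm^i=J_f+\mm^{i+1}$ for some $i<k$. Nakayama's lemma gives $\mm^i\subset J_f$, which proves the first claim. In particular, for $l\geq k$, the set $T^r_l$ lies in the preimage of $T^r_k$.

In each irreducible component of $T^r_k$, pick a polynomial $f$ of degree at most $k$. The polynomial $f+\sum_i x_i^{k+2}$ has the same $k$-jet. It has finitely many complex critical points, because the leading forms of its partial derivatives vanish together only at $0$. So its $l$-jet is not in $T^r_l$ for large $l$. The preimage of an irreducible component is irreducible, hence $T^r_l$ has larger codimension than $T^r_k$ for large $l$.
\end{proof}

\begin{lemma}\label{generic}
Given integers $d$ and $N$, there are a polynomial $\Pi$ on $\RR^N$ and a constant $C$ with the following property. Let $2\leq j\leq N$, let $H$ be a polynomial of degree at most $d$ on $\RR^j$, and let $\iota:\RR^j\to\RR^N$ be linear and injective. Then
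\[\mu\big((H+\Pi\circ\iota)|_{\Sp^{j-1}}\big)\leq C.\]
\end{lemma}

\begin{proof}
Let $E_j$ be the semi-algebraic set of triples $(H,\iota,z)$, where $z\in\Sp^{j-1}$. By Lemma \ref{tougeron}, there is $k\geq\max(d,2)$ such that the codimension of $T^{j-1}_k$ exceeds $\dim E_j$ for $2\leq j\leq N$. Let $\mathcal P$ be the space of polynomials of degree at most $k$ on $\RR^N$.

For fixed $(H,\iota,z)$, send $\Pi\in\mathcal P$ to the $k$-jet at $z$ of $(H+\Pi\circ\iota)|_{\Sp^{j-1}}$. This map is affine, and it is onto because $\iota$ embeds the sphere. Hence the semi-algebraic subset of $\mathcal P\times E_j$ on which the jet lies in $T^{j-1}_k$ has dimension less than $\dim\mathcal P$. We choose $\Pi$ outside the projections of these finitely many subsets. Then all critical points of $G=H+\Pi\circ\iota$ on $\Sp^{j-1}$ have finite Milnor number, whatever $j$, $H$ and $\iota$.

Consider in $\mathbb C^{j+1}$ the system
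\[\nabla G(z)=2\lambda z,\qquad \sum_i z_i^2=1.\]
It has $j+1$ equations, of degree at most $k$. Near a real solution, we eliminate $\lambda$ by using a coordinate $z_i\neq0$. This identifies the local algebra of the solution with the complexification of the algebra $\mathcal E/J_f$ of $f=G|_{\Sp^{j-1}}$ at $z$. So every real solution is isolated in $\mathbb C^{j+1}$, and its multiplicity is the Milnor number. By B\'ezout's inequality \cite[Section 12.3]{Ful}, the multiplicities of the isolated solutions add up to at most the product of the degrees. We may take $C=k^{N+1}$.
\end{proof}

\section{Three families of extensions to the disk}\label{disk}

\subsection{Pushing a function towards a linear barrier}

Suppose that a function on the disk lies below an affine function, and agrees with it near the point where the latter is maximal. The next lemma says that it can be raised to a non-critical function without changing its boundary values.

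\begin{lemma}\label{barrier}
Let $X$ be a compact metric space and let $\xi\mapsto Q_\xi\in\Sp^1$ be continuous on $X$. Let $(w_\xi)_{\xi\in X}$ be a continuous family of smooth non-negative functions on the disk $\{|x|\leq2\}$ of $\RR^2$. Assume that $w_\xi$ vanishes on a ball centered at $Q_\xi$, of positive radius independent of $\xi$. Then, for all large integers $\ell$ and all $\xi$, the function
\[x\mapsto\ip{Q_\xi}{x}-|x|^{2\ell}w_\xi(x)\]
is non-critical on $\DD^2$.
\end{lemma}

\begin{proof}
Suppose that there are critical points $x_\ell\in\DD^2$, with parameters $\xi_\ell$, for infinitely many $\ell$. They satisfy
\begin{equation}\label{eqbarrier}
Q_{\xi_\ell}=\kappa_\ell\nabla w_{\xi_\ell}(x_\ell)+t_\ell x_\ell,
\end{equation}
where
\[\kappa_\ell=|x_\ell|^{2\ell},\qquad t_\ell=2\ell\,|x_\ell|^{2\ell-2}w_{\xi_\ell}(x_\ell)\geq0.\]
We may assume that $(\xi_\ell,x_\ell,\kappa_\ell)$ converges to some $(\xi,x,\kappa)$.

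By \eqref{eqbarrier}, $t_\ell|x_\ell|$ is bounded. Thus $\kappa_\ell w_{\xi_\ell}(x_\ell)=t_\ell|x_\ell|^2/(2\ell)$ tends to $0$. So $\kappa=0$ or $w_\xi(x)=0$. In the second case $\nabla w_\xi(x)=0$, since $w_\xi$ is non-negative on a neighborhood of $\DD^2$. In both cases, the first term on the right of \eqref{eqbarrier} tends to $0$, and $t_\ell x_\ell$ tends to $Q_\xi$.

If we had $|x|<1$, then $t_\ell$ would tend to $0$. So $|x|=1$, and $x=Q_\xi$ because $t_\ell\geq0$. For large $\ell$, the function $w_{\xi_\ell}$ then vanishes near $x_\ell$, which contradicts \eqref{eqbarrier}.
\end{proof}

\subsection{The families}

\begin{proposition}\label{three}
There are an integer $d$ and polynomials $g_\tau,u_\tau,v_\tau$ of degree at most $d$ on $\RR^2$, depending continuously on $\tau\in\DD^2$, such that:
\begin{enumerate}
\item[(i)] $u_\tau\geq0$ and $v_\tau\geq0$ on $\DD^2$;
\item[(ii)] for every $\tau$, at least one of the functions
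\[g^-_\tau=g_\tau-\psi u_\tau,\qquad g^0_\tau=g_\tau,\qquad g^+_\tau=g_\tau+\psi v_\tau\]
is non-critical on $\DD^2$;
\item[(iii)] if $|\tau|=1$, then $g_\tau=\ip{\tau}{\cdot}$ and $u_\tau=v_\tau=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct smooth functions on the disk $\{|x|\leq2\}$.

\medskip
\textbf{The building blocks.}
Let $\chi:\RR\to[1/4,\infty)$ be smooth, with $\chi(s)=s$ for $s\geq1/2$, and put
\[\varphi_0(x)=x_2/\chi(x_1).\]
This function has no critical point, it satisfies $|\varphi_0|\leq8$, and
\begin{equation}\label{radial}
\ip{x}{\nabla\varphi_0(x)}=0\quad\text{when } x_1>1/2.
\end{equation}
Let $P=(1,0)$ and $Q=(\cos\theta,\sin\theta)$, with $\theta\in[-\pi,\pi]$. Put $L_Q(x)=10+\ip{Q}{x}$. On $\{|x|\leq2\}$ we have
\begin{equation}\label{between}
-L_P\leq\varphi_0\leq L_Q.
\end{equation}

Set $\delta=1/10$. We choose smooth functions $\beta$, $\gamma$, $\alpha_-$, $\alpha_+$ with values in $[0,1]$ such that:
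\begin{itemize}
\item $\beta=1$ near $0$, and $\beta(s)=0$ for $s\geq\delta$;
\item $\gamma$ is non-decreasing, $\gamma(s)=0$ for $s\leq 4/5$, and $\gamma(s)=1$ for $s\geq 9/10$;
\item $\alpha_-(\theta)=0$ for $|\theta|\leq3\delta$, and $\alpha_-(\theta)=1$ for $|\theta|\geq4\delta$;
\item $\alpha_+(\theta)=1$ for $|\theta|\leq4\delta$, and $\alpha_+(\theta)=0$ for $|\theta|\geq5\delta$.
\end{itemize}
Let $B_Q(x)=\beta(\angle(x,Q))\,\gamma(|x|)$, where $\angle$ is the unoriented angle. This function is smooth, equals $1$ on a ball of fixed radius around $Q$, and satisfies $\ip{x}{\nabla B_Q(x)}\geq0$. If $\alpha_-(\theta)\neq0$, the supports of $B_P$ and $B_Q$ are disjoint. The supports of $B_P$ and of $\alpha_+(\theta)B_Q$ lie in $\{x_1>1/2\}$, because $\frac45\cos(6\delta)>\frac12$.

\medskip
\textbf{The middle family.}
For $(Q,t)\in\Sp^1\times[0,3]$, define
\[g=\varphi+\nu_+B_Q\,(L_Q-\varphi)-\nu_-B_P\,(L_P+\varphi),\]
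where $\varphi$, $\nu_-$ and $\nu_+$ are given by the table
\[
\begin{array}{c|ccc}
 & \varphi & \nu_- & \nu_+\\ \hline
0\leq t\leq1 & L_Q & t\,\alpha_-(\theta) & \alpha_+(\theta)\\
1\leq t\leq2 & (2-t)L_Q+(t-1)\varphi_0 & \alpha_-(\theta) & \alpha_+(\theta)\\
2\leq t\leq3 & \varphi_0 & (3-t)\,\alpha_-(\theta) & (3-t)\,\alpha_+(\theta)
\end{array}
\]
We have $g=L_Q$ for $t=0$, and $g=\varphi_0$ for $t=3$. So the family is parametrized by the disk obtained by collapsing $\{t=3\}$ to a point. At each point, $g$ is a convex combination of $\varphi_0$, $L_Q$ and $-L_P$. By \eqref{between},
\[-L_P\leq g\leq L_Q.\]

The parameter disk is the union of the three compact sets
\begin{align*}
X_+&=\{t\leq1\}\cup\{t\leq2,\ |\theta|\leq4\delta\},\\
X_-&=\{1\leq t\leq2,\ |\theta|\geq4\delta\},\\
X_0&=\{t\geq2\}.
\end{align*}
For parameters in $X_+$, we have $g=L_Q$ on $\{B_Q=1\}$. For parameters in $X_-$, we have $g=-L_P$ on $\{B_P=1\}$.

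For parameters in $X_0$, the function $g$ is non-critical. Indeed, at a point where $\nu_+B_Q>0$, \eqref{radial} and \eqref{between} give
\[\ip{x}{\nabla g}=\nu_+\ip{x}{\nabla B_Q}(L_Q-\varphi_0)+\nu_+B_Q\ip{Q}{x}>0.\]
Likewise, $\ip{x}{\nabla g}<0$ at a point where $\nu_-B_P>0$. At any other point, the non-negative functions $\nu_+B_Q$ and $\nu_-B_P$ vanish together with their gradients, so $\nabla g=\nabla\varphi_0\neq0$.

\medskip
\textbf{The upper and lower families.}
For an integer $\ell$, put
\[v=(L_Q-g)\sum_{i=0}^{\ell-1}|x|^{2i},\qquad u=(L_P+g)\sum_{i=0}^{\ell-1}|x|^{2i}.\]
These functions are non-negative, and
\[g+\psi v=L_Q-|x|^{2\ell}(L_Q-g),\qquad -(g-\psi u)=L_P-|x|^{2\ell}(L_P+g).\]
By Lemma \ref{barrier}, we can fix $\ell$ so that $g+\psi v$ is non-critical for parameters in $X_+$, and $g-\psi u$ is non-critical for parameters in $X_-$. We now have smooth families which satisfy (i) and (ii).

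\medskip
\textbf{Approximation.}
The largest of the three numbers $\min_{\DD^2}|\nabla g^\sigma|$ is a positive continuous function of the parameter. So (ii) survives any uniformly $C^1$-small perturbation of $(g,u,v)$. We add a small positive constant to $u$ and $v$. We then approximate the three families in $C^1(\DD^2)$ by continuous families of polynomials of bounded degree, using the Weierstrass theorem and a finite partition of unity on the parameter disk. Properties (i) and (ii) still hold.

On the boundary $\{t=0\}$, the gradient of $g$ is now close to $Q$. We attach a collar to the parameter disk, along which $(g,u,v)$ moves linearly to $(\ip{Q}{\cdot},0,0)$. On this collar $g$ is non-critical, and $u$ and $v$ are non-negative. Identifying the enlarged disk with $\DD^2$, we obtain (iii).
\end{proof}

\section{The contraction}\label{contraction}

We fix the polynomials of Proposition \ref{three}. We also fix $\Pi$ and $C\geq 2$ given by Lemma \ref{generic} for the degree $d+2$ and $N=26$. None of these choices depends on $n$.

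\begin{theorem}\label{main}
For every $n\geq3$, the map $q\mapsto h_q$ from $\Sp^{n-1}$ to $\FF^n_C$ is null-homotopic.
\end{theorem}

We identify the labels $-,0,+$ with the numbers $-1,0,1$, and write
\[g^\sigma_\tau=g_\tau+\psi e^\sigma_\tau,\qquad\text{where}\quad e^-_\tau=-u_\tau,\quad e^0_\tau=0,\quad e^+_\tau=v_\tau.\]
Put $m=n-2$. Points of $\RR^n=\RR^2\times\RR^m$ are written $z=(x,y)$. On the unit sphere, $x\in\DD^2$ and $|y|^2=\psi(x)$. The contraction will be parametrized by the $n$-dimensional ball
\[\mathcal B=\DD^2\times\DD^m,\]
whose points are written $(\tau,p)$.

\subsection{Assigning labels to the coordinates}

Let $O_\sigma$ be the set of $\tau$ for which $g^\sigma_\tau$ is non-critical. The three sets $O_\sigma$ form an open cover of $\DD^2$.

Choose a continuous function $a:\DD^2\to[0,1]$ which equals $1$ near $\DD^2\setminus O_0$ and whose support $Y$ lies in $O_+\cup O_-$. The compact sets $Y\setminus O_+$ and $Y\setminus O_-$ are disjoint. Choose a continuous function $b:\DD^2\to[0,1]$ which equals $0$ near the first and $1$ near the second. The compact sets
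\[Y_0=\overline{\{a<1\}},\qquad Y_+=\overline{\{a>0,\ b>0\}},\qquad Y_-=\overline{\{a>0,\ b<1\}}\]
then satisfy $Y_\sigma\subset O_\sigma$. We put
\[Z_\sigma=Y_\sigma\times\{|p|\leq3/4\}\subset\mathcal B.\]

For $k=1,2,3$, let $\rho_k=[\,4|p|-k\,]$. As $|p|$ goes from $1/4$ to $1$, these three numbers go from $0$ to $1$, one after the other. For $1\leq i\leq m$, let $c_i(t)=[\,mt-i+1\,]$. We have $c_i(0)=0$ and $c_i(1)=1$, and for each $t$ at most one of the numbers $c_i(t)$ is different from $0$ and $1$.

Let $\Lambda=\Lambda(\tau,p)$ be the diagonal $m\times m$ matrix with entries
\[\sigma_i=c_i(a(\tau))\,\big(2c_i(b(\tau))-1\big)\,\big(1-c_i(\rho_2)\big)\in[-1,1].\]
We say that an eigenvalue of $\Lambda$ is \emph{heavy} if its multiplicity is at least $4$.

\begin{lemma}\label{heavy}
The matrix $\Lambda$ has at most six distinct eigenvalues. A heavy eigenvalue $\sigma$ belongs to $\{-1,0,1\}$, and at least one of the following holds:
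\begin{itemize}
\item $(\tau,p)\in Z_\sigma$;
\item $\sigma=0$ and $|p|\geq1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
For all indices $i$ but at most three, the numbers $c_i(a(\tau))$, $c_i(b(\tau))$ and $c_i(\rho_2)$ belong to $\{0,1\}$, and then $\sigma_i\in\{-1,0,1\}$. This gives the first claim. It also shows that a heavy eigenvalue $\sigma$ equals $\sigma_i$ for one such index.

If $\sigma=\pm1$, then $c_i(a(\tau))=1$ and $c_i(\rho_2)=0$, so $a(\tau)>0$ and $|p|<3/4$. Moreover $b(\tau)>0$ if $\sigma=1$, and $b(\tau)<1$ if $\sigma=-1$. Hence $(\tau,p)\in Z_\sigma$.

If $\sigma=0$ and $|p|<1/2$, then $\rho_2=0$, so $c_i(a(\tau))=0$. Hence $a(\tau)<1$ and $(\tau,p)\in Z_0$.
\end{proof}

\subsection{Definition of the family}

Let $R$ be the endomorphism of $\RR^m$ which is the identity on $p^\perp$ and multiplies $p$ by $1-\rho_1$. It is the identity for $|p|\leq1/4$, so it depends continuously on $p$. We set
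\[S=R\Lambda R.\]
This matrix is symmetric, its norm is at most $1$, and $Sp=0$ when $|p|\geq1/2$. Define a polynomial on $\RR^n$ by
\[F^0_{\tau,p}(x,y)=(1-\rho_3)g_\tau(x)+\rho_3\ip{\tau}{x}+v_\tau(x)\ip{S_+y}{y}-u_\tau(x)\ip{S_-y}{y}.\]

For $k=0,1,2$, let $w_k=(1^k,2^k,\dots,m^k)\in\RR^m$, and let $w_3=p$. Define a linear map $U:\RR^m\to\RR^{24}$ by
\[Uy=\big(\ip{\Lambda^jw_k}{y}\big)_{0\leq j\leq5,\ 0\leq k\leq3}.\]
Our family is the restriction to $\Sp^{n-1}$ of
\[F_{\tau,p}(x,y)=F^0_{\tau,p}(x,y)+\varepsilon\ip{p}{y}+\eta\,\Pi(x,Uy).\]
It depends continuously on $(\tau,p)\in\mathcal B$. The positive constants $\varepsilon$ and $\eta$ are chosen below, and may depend on $n$. We omit the parameters $\tau$ and $p$ from the notation when they are fixed.

\subsection{The multipliers of the critical points}

\begin{lemma}\label{unperturbed}
If $(\tau,p)\in Z_\sigma$, then $\nabla F^0(z)\neq2e^\sigma(x)z$ for every $z=(x,y)\in\Sp^{n-1}$.
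\end{lemma}

\begin{proof}
On $Z_\sigma$ we have $\rho_3=0$. Suppose that equality holds at $z$. Put $s_\pm=\ip{S_\pm y}{y}$, so that $0\leq s_\pm\leq|y|^2$. The two components of the equality read
\begin{align}
\nabla g(x)+s_+\nabla v(x)-s_-\nabla u(x)&=2e^\sigma(x)\,x,\label{eqx}\\
v(x)S_+y-u(x)S_-y&=e^\sigma(x)\,y.\label{eqy}
\end{align}
With $y$ fixed, consider the function
\[\omega=s_+v-s_-u-|y|^2e^\sigma\]
on $\DD^2$. We claim that $\nabla\omega(x)=0$. This is clear if $y=0$. Otherwise $x$ is an interior point of $\DD^2$, and there are two cases.
\begin{itemize}
\item \textbf{The case $\sigma=\pm1$.} The scalar product of \eqref{eqy} with $y$ gives $\omega(x)=0$. Since $u$ and $v$ are non-negative, we have $\omega\leq0$ on $\DD^2$ if $\sigma=1$, and $\omega\geq0$ on $\DD^2$ if $\sigma=-1$. So $x$ is an extremum of $\omega$.
\item \textbf{The case $\sigma=0$.} The vectors $S_+y$ and $S_-y$ are orthogonal, so both terms on the left of \eqref{eqy} vanish. The non-negative functions $s_+v$ and $s_-u$ therefore vanish at $x$, and so do their gradients.
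\end{itemize}
Since $|y|^2=\psi(x)$, the claim and \eqref{eqx} give
\[\nabla g^\sigma(x)=\nabla g(x)+\psi(x)\nabla e^\sigma(x)-2e^\sigma(x)\,x=0.\]
This is impossible, because $\tau\in Y_\sigma\subset O_\sigma$.
\end{proof}

\begin{lemma}\label{multiplier}
There is $\varepsilon>0$ such that the following holds for all small $\eta>0$ and all $(\tau,p)\in\mathcal B$. If $(x,y)$ is a critical point of $F|_{\Sp^{n-1}}$ with multiplier $\lambda$, and if $\sigma$ is a heavy eigenvalue of $\Lambda$, then $\lambda\neq e^\sigma(x)$.
\end{lemma}

\begin{proof}
By Lemma \ref{unperturbed} and compactness, there is $\varepsilon>0$ such that
\[|\nabla F^0(z)-2e^\sigma(x)z|\geq2\varepsilon\quad\text{on } Z_\sigma\times\Sp^{n-1},\]
for each of the three labels $\sigma$. Take $\eta$ so small that the gradient of $\eta\,\Pi(x,Uy)$ has norm less than $\varepsilon/2$ on $\mathcal B\times\Sp^{n-1}$. We go through the two cases of Lemma \ref{heavy}.

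If $(\tau,p)\in Z_\sigma$, then $\nabla F(z)\neq2e^\sigma(x)z$, because $|\nabla F-\nabla F^0|<2\varepsilon$.

If $\sigma=0$ and $|p|\geq1/2$, then $S_+p=S_-p=0$. So the derivative of $F^0$ along the unit vector $(0,p/|p|)$ vanishes, and that of $F$ is greater than $\varepsilon|p|-\varepsilon/2\geq0$. Thus $\nabla F(z)\neq0$, which means that $\lambda\neq0=e^0(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We take $\varepsilon$ and $\eta$ as in Lemma \ref{multiplier}.

\begin{lemma}\label{count}
For every $(\tau,p)\in\mathcal B$, we have $\mu(F|_{\Sp^{n-1}})\leq C$.
\end{lemma}

\begin{proof}
Let $K=(\ker U)^\perp$ be the span of the $24$ vectors $\Lambda^jw_k$. The matrix $\Lambda$ has at most six distinct eigenvalues, so its spectral projections are polynomials in $\Lambda$ of degree at most $5$. Hence $K$ is spanned by the projections of $w_0,\dots,w_3$ to the eigenspaces of $\Lambda$. In particular, $K$ is invariant under $\Lambda$.

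The eigenspace of an eigenvalue which is not heavy is a coordinate subspace of dimension at most $3$. By the Vandermonde determinant, it is spanned by the projections of $w_0,w_1,w_2$, so it lies in $K$. Therefore
\[K^\perp=\bigoplus_{\sigma\text{ heavy}}W_\sigma,\qquad W_\sigma=K^\perp\cap\ker(\Lambda-\sigma I).\]
As $p\in K$, the map $R$ preserves $K$ and is the identity on $K^\perp$. So $S$ preserves $K$ and agrees with $\Lambda$ on $K^\perp$. Writing $y=y'+\sum_\sigma y_\sigma$, with $y'\in K$ and $y_\sigma\in W_\sigma$, we obtain
\begin{equation}\label{split}
F(x,y)=F(x,y')+\sum_{\sigma\text{ heavy}}e^\sigma(x)\,|y_\sigma|^2.
\end{equation}

Let $z=(x,y)$ be a critical point of $F|_{\Sp^{n-1}}$, with multiplier $\lambda$. By \eqref{split} we have $(e^\sigma(x)-\lambda)y_\sigma=0$, and Lemma \ref{multiplier} gives $y_\sigma=0$. So $z$ lies in the unit sphere $\Sigma$ of $\RR^2\oplus K$.

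Near $z$, parametrize $\Sp^{n-1}$ by
\[(\zeta,y'')\in\Sigma\times K^\perp\longmapsto\sqrt{1-|y''|^2}\,\zeta+(0,y'').\]
In these coordinates $F$ is even in $y''$. Its Hessian in $y''$ at $z$ is the scalar $2(e^\sigma(x)-\lambda)\neq0$ on each $W_\sigma$. So $\partial F/\partial y''=My''$, where $M$ is a smooth matrix function which is invertible near $z$. The derivatives $\partial F/\partial y''$ thus generate the same ideal as the coordinates of $y''$, and
\[\mu(F|_{\Sp^{n-1}},z)=\mu(F|_\Sigma,z).\]

Finally, identify $\RR^2\oplus K$ isometrically with $\RR^j$, where $2\leq j\leq26$. On this space, $F/\eta=H+\Pi\circ\iota$. Here $H$ is a polynomial of degree at most $d+2$, and the linear map $\iota(x,y')=(x,Uy')$ is injective. Lemma \ref{generic} gives $\mu(F|_\Sigma)\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{count}, the family $F$ is a continuous map from the ball $\mathcal B$ to $\FF^n_C$. It remains to identify its restriction to $\partial\mathcal B$.

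If $|\tau|=1$, then $g_\tau=\ip{\tau}{\cdot}$ and $u_\tau=v_\tau=0$. If $|p|=1$, then $\rho_2=\rho_3=1$, and so $S=0$. In both cases,
\[F_{\tau,p}(x,y)=\ip{\tau}{x}+\varepsilon\ip{p}{y}+\eta\,\Pi(x,Uy).\]
The first two terms form a compact family of non-zero linear functions. On the sphere, these are Morse functions with two critical points, which is an open condition. If $\eta$ is small enough, we can therefore remove the last term by a linear homotopy inside $\FF^n_2$. After rescaling, we get the family $h_{q(\tau,p)}$, where
\[q(\tau,p)=\frac{(\tau,\varepsilon p)}{|(\tau,\varepsilon p)|}.\]
This formula defines a homeomorphism from $\partial\mathcal B$ to $\Sp^{n-1}$. Hence the sphere of height functions is null-homotopic in $\FF^n_C$.
\end{proof}

\section{Two complements}

\subsection{No index can be avoided}

In the family given by a quadratic form, critical points of all indices occur for the same value of the parameter. Theorem \ref{main} spreads the indices over different values of the parameter. The next proposition shows that the passage from index $j-1$ to index $j$ cannot be removed, for any $j$.

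\begin{proposition}
Let $(f_q)_{q\in\DD^n}$ be a continuous family of smooth functions on $\Sp^{n-1}$, with $f_q=h_q$ for $|q|=1$. Let $z\in\Sp^{n-1}$ and $1\leq j\leq n-1$. Then, for some $q$, the point $z$ is critical for $f_q$ and the $j$-th smallest eigenvalue of the Hessian of $f_q$ at $z$ is zero.
\end{proposition}

\begin{proof}
Let $V(q)\in z^\perp$ be the gradient of $f_q$ at $z$, and let $\lambda_j(q)$ be the $j$-th smallest eigenvalue of its Hessian at $z$, both taken for the round metric. For $|q|=1$, we have $V(q)=q-\ip{q}{z}z$ and $\lambda_j(q)=-\ip{q}{z}$. So the continuous map $q\mapsto V(q)-\lambda_j(q)z$ from $\DD^n$ to $\RR^n$ is the identity on the boundary. It has a zero, at which both $V$ and $\lambda_j$ vanish.
\end{proof}

\subsection{Sphere bundles}

A nowhere zero section of a vector bundle gives a function with two critical points on each fiber of its sphere bundle. When the rank equals the dimension of the base, the absence of such a section costs only a bounded number of critical points.

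\begin{theorem}
Let $E$ be a Euclidean vector bundle of rank $n\geq3$ over a closed manifold of dimension $n$, for instance the tangent bundle. There is a continuous family of smooth functions on the unit spheres of the fibers of $E$, each of which has at most $C$ critical points, counted with multiplicity.
\end{theorem}

\begin{proof}
Take a section $s$ with finitely many zeros. Surround them by disjoint balls, and trivialize $E$ isometrically over each ball. Outside the balls, use the height functions of $s/|s|$. Over the boundary of each ball, this family factors through $q\mapsto h_q$. By Theorem \ref{main}, it extends to a map from the ball to $\FF^n_C$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bar}
S.~A. Barannikov,
The framed Morse complex and its invariants,
\emph{Adv. Soviet Math.} 21 (1994), 93--115.

\bibitem{BL}
S.~Blank and F.~Laudenbach,
Extension \`a une vari\'et\'e de dimension 2 d'un germe de fonction donn\'e au voisinage du bord,
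\emph{C. R. Acad. Sci. Paris S\'er. A} 270 (1970), 1663--1665.

\bibitem{CFG}
H.~T. Croft, K.~J. Falconer and R.~K. Guy,
\emph{Unsolved Problems in Geometry},
Springer, 1991.

\bibitem{Ful}
W.~Fulton,
\emph{Intersection Theory},
second edition, Springer, 1998.

\bibitem{GP}
A.~Grebennikov and G.~Panina,
A note on the concurrent normal conjecture,
\emph{Acta Math. Hungar.} 167 (2022), 529--532.

\bibitem{Heil}
E.~Heil,
Concurrent normals and critical points under weak smoothness assumptions,
\emph{Ann. New York Acad. Sci.} 440 (1985), 170--178.

\bibitem{NP}
I.~Nasonov and G.~Panina,
Each simplex in $\RR^4$ has a point with at least $14$ emanating normals to its boundary,
arXiv:2610.13475 (2026).

\bibitem{Pardon}
J.~Pardon,
Concurrent normals to convex bodies and spaces of Morse functions,
\emph{Math. Ann.} 352 (2012), 55--71.

\bibitem{Tou}
J.-C. Tougeron,
\emph{Id\'eaux de fonctions diff\'erentiables},
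Springer, 1972.

\end{thebibliography}

\end{document}
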